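\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prst}{\mathbb{P}}
\newcommand{\mf}{\mathfrak{F}}
\newcommand{\vr}{\varrho}
\newcommand{\ovr}{\overline{\varrho}}
\newcommand{\tvr}{\tilde{\varrho}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\tvu}{\tilde{\mathbf{u}}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\tvm}{\tilde{\mathbf{m}}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vF}{\mathbf{F}}
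\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Grad}{\nabla}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dW}{\,\mathrm{d}W}
\newcommand{\ep}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\intQ}[1]{\int_Q #1 \dx}
\newcommand{\avg}[1]{\Big\langle #1 \Big\rangle}


\begin{document}

\title[Time averages of randomly forced compressible flows]{On time averages of randomly forced compressible flows: a direct proof of convergence to stationary solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breit, Feireisl and Hofmanov\'a proved that the time averaged laws of a solution to the stochastic compressible Navier--Stokes system with hard sphere pressure converge, along a subsequence, to the law of a stationary solution. We give a simpler, self-contained proof. (i) Only the first moment of the energy, averaged in time, is estimated. (ii) Density oscillations are controlled by one test function built from the heat kernel, up to a term that vanishes by shift invariance. (iii) Neither Lions' identity for weak limits nor an evolution equation for an oscillation defect is needed.
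\end{abstract}

\keywords{Compressible Navier--Stokes system, random forcing, stationary solution, Krylov--Bogoliubov method}

\maketitle

\tableofcontents

\section{Introduction}

A viscous fluid stirred at random need not come to rest, and what one hopes to describe in the long run is its statistics. As weak solutions are not known to be unique, it is natural to follow It\^o and Nisio \cite{ItNo} and Sell \cite{SEL} and to work on a space of trajectories. Any accumulation point of the time averaged laws of a solution is then invariant under time shifts. The real question is whether it is still carried by solutions. For a compressible fluid this is far from obvious, since the density is merely transported and its oscillations might survive in the limit.

We consider the density $\vr$ and the velocity $\vu$ of a fluid in a bounded Lipschitz domain $Q\subset\R^d$, $d=2,3$, governed by
\begin{gather}
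\D\vr+\Div(\vr\vu)\dt=0,\label{E1}\\
\D(\vr\vu)+\big[\Div(\vr\vu\otimes\vu)+\Grad p(\vr)\big]\dt
=\big[\Div\mathbb{S}(\Grad\vu)+\vr\vg\big]\dt+\sum_{k\geq1}\vr\vF_k\dW_k,\label{E2}\\
\mathbb{S}(\Grad\vu)=\mu\Big(\Grad\vu+\Grad^t\vu-\frac2d\Div\vu\,\mathbb{I}\Big)+\lambda\Div\vu\,\mathbb{I},
\qquad \vu|_{\partial Q}=0.\label{E3}
\end{gather}
Here $\mu>0$, $\lambda\geq0$, the forces $\vg$, $\vF_k$ depend on $(x,\vr,\vu)$, and the pressure is of \emph{hard sphere} type: it blows up at a finite density $\ovr$.

For deterministic flows, bounded trajectories and the stationary statistical solutions they generate are studied in \cite{BrFeNo}, \cite{FaFeHo}. In the stochastic case, whose existence theory is presented in \cite{book}, stationary solutions for the isentropic pressure were constructed in \cite{BFHM} through an approximation scheme. Recent results for other compressible models include \cite{DoPeSp}, \cite{KuTaTr}. Our subject is the main theorem of Breit, Feireisl and Hofmanov\'a \cite{BFH}: the time averages of \emph{any} solution of \eqref{E1}--\eqref{E3} with controlled initial energy and mass accumulate at a stationary solution.

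The proof in \cite{BFH}, the only one known to us, goes through two further theorems. The first bounds the higher moments of the energy uniformly in time, by It\^o's formula for a corrected energy and a Gronwall argument. The second asserts the asymptotic compactness of general sequences of solutions. It imports from \cite{book} the stochastic version of Lions' effective viscous flux identity, together with the representation of weak limits of nonlinear compositions, and then shows that the oscillation defect decays, as in \cite{FePe}. Finally, mixtures of solutions are shown to be solutions, so that the second theorem applies to a diagonal sequence of averages.

These two theorems say more than is needed, and we neither use nor reprove them. Our argument rests on three observations. We write $\langle\cdot\rangle_T$ for the expectation averaged over the time interval $(0,T)$.

\begin{itemize}
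\item {\bf First moments suffice.} The averages of the dissipation, the pressure and the energy can be bounded one after another. All other estimates are needed in probability only.

\item {\bf One test function controls the oscillations.} Let $G_s$ be the heat kernel. We test \eqref{E2} with a cut-off of the gradient field whose divergence is $\vr-G_s*\vr$. As the density is bounded, this field and its material derivative are both of order $\sqrt s$, by nothing more than $\|\vu-\vu(\cdot-z)\|_{L^2}\leq|z|\|\Grad\vu\|_{L^2}$. Inertia and forcing are therefore negligible, and we obtain
\[
\avg{\intQ{|\vr-G_s*\vr|^{\gamma+1}}}_T\lesssim s^{1/6}+\frac1T+\Big|\avg{\intQ{(G_s*\vr)\Div\vu}}_T\Big|,
\]
with $\gamma$ from \eqref{p1} below.

\item {\bf Shift invariance removes the last term.} For fixed $s$, this term passes to the limit $T\to\infty$ under weak convergence. As $s\to0$, it becomes the mean rate of change of $\intQ{\vr\log\vr}$ along a stationary process, which is zero.
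\end{itemize}

Several ingredients are borrowed. The test functions for the pressure in Section~\ref{s:est} are those of \cite{BFH}, see also \cite{FeZh}. The estimate displayed above is an elementary, time averaged form of the effective viscous flux mechanism of Lions \cite{LI}, and the commutator in its proof is of the kind used by DiPerna and Lions \cite{DL}. Measuring density oscillations by convolution kernels is the approach of Bresch and Jabin \cite{BrJa}. The idea that stationarity can replace compactness of the initial densities appears in \cite{BFHM}, where it is combined with Lions' identity. Stochastic integrals are identified by regularizing the integrand in time, in the spirit of \cite{Ben}, \cite{DGT}.

Section~\ref{s:frame} contains the definitions, the theorem and the classical tools we quote. The energy and the pressure are estimated in Section~\ref{s:est}. Section~\ref{s:comp}, the core of the paper, establishes strong convergence of the density. The limit is identified as a solution in Section~\ref{s:stat}.

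\section{Mathematical framework and main result}\label{s:frame}

We work in the setting of \cite{BFH}. The norm of $L^q(Q)$ is denoted by $\|\cdot\|_q$, and $W^{-k,2}$ is the dual of $W^{k,2}_0$.

\subsection{Equation of state}

We suppose that
\begin{equation}\label{p1}
p\in C^1[0,\ovr),\quad p(0)=0,\quad p'(\vr)\geq a\vr^{\gamma-1},\quad
\lim_{\vr\to\ovr-}(\ovr-\vr)^\beta p(\vr)\in(0,\infty),
\end{equation}
where $a>0$, $\gamma>1$, $\beta>3$. The pressure potential $P$ satisfies $P'(\vr)\vr-P(\vr)=p(\vr)$, $P(0)=0$. It is convex and continuous on $[0,\ovr)$ and grows like $(\ovr-\vr)^{1-\beta}$. No statement below changes if a constant is added to $P$, and we do so in order to have
\begin{equation}\label{P}
1+(\ovr-\vr)^{1-\beta}\lesssim P(\vr)\lesssim 1+p(\vr).
\end{equation}
We set $p(\ovr)=P(\ovr)=\infty$. The energy $E(\vr,\vm)=\frac{|\vm|^2}{2\vr}+P(\vr)$ is understood as a convex lower semicontinuous function on $[0,\ovr]\times\R^d$.

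\subsection{Forcing}

The functions $\vg$ and $\vF_k$ are continuous in $(x,\vr,\vu)$, and
\begin{equation}\label{force}
|\vg|\lesssim1+|\vu|^\alpha,\qquad|\vF_k|\leq f_k(1+|\vu|^\alpha),\qquad\sum_{k\geq1}f_k^2<\infty,\qquad0\leq\alpha<1.
\end{equation}
The cylindrical Wiener process $W=(W_k)_{k\geq1}$ has continuous paths in the Hilbert space $\mathfrak{U}_0=\{(w_k):\sum w_k^2/k^2<\infty\}$, and $W(0)=0$. As negative times are allowed, the Wiener property relative to a filtration $(\mf_t)$ refers to increments: for $t_1<t_2$, the variable $W(t_2)-W(t_1)$ is $\mf_{t_2}$-measurable and independent of $\mf_{t_1}$.

For an $\ell^2$-valued integrand $h$ we write $\int h\dW=\sum_k\int h_k\dW_k$. Stopping and Chebyshev's inequality give
\begin{equation}\label{cheb}
\prst\Big[\,\Big|\int h\dW\Big|\geq A,\ \int|h|^2\dt\leq B\Big]\leq\frac{B}{A^2}.
\end{equation}
The integrands we meet are of the form
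\begin{equation}\label{H}
H[\bfphi]=\Big(\intQ{\vr\vF_k\cdot\bfphi}\Big)_{k\geq1},\qquad
|H[\bfphi]|^2\lesssim\intQ{\vr(1+|\vu|^2)}\intQ{\vr|\bfphi|^2}.
\end{equation}

\subsection{Dissipative martingale solutions}

\begin{Definition}\label{d:sol}
A \emph{dissipative martingale solution} on $I=[-T,\infty)$, $T\geq0$, consists of a probability space with a complete right-continuous filtration $(\mf_t)_{t\in I}$, a cylindrical $(\mf_t)$-Wiener process $W$, and adapted $\vr$, $\vu$, $\vm=\vr\vu$ with the following properties a.s.
\begin{enumerate}[(a)]
\item We have $0\leq\vr\leq\ovr$, $\vr\in C_{\rm weak,loc}(I;L^q)$ for $1\leq q<\infty$, $\vm\in C_{\rm weak,loc}(I;L^2)$, $\vu\in L^2_{\rm loc}(I;W^{1,2}_0)$, and $\intQ{E(\vr,\vm)}\in L^\infty_{\rm loc}(I)$.

\item For $t_1<t_2$ in $I$, $\psi\in C^1(\overline Q)$ and $b\in C^1[0,\ovr]$,
\begin{equation}\label{ren}
\Big[\intQ{b(\vr)\psi}\Big]_{t_1}^{t_2}
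=\int_{t_1}^{t_2}\!\intQ{\Big(b(\vr)\vu\cdot\Grad\psi+\big(b(\vr)-b'(\vr)\vr\big)\psi\Div\vu\Big)}\dt.
\end{equation}
The case $b(\vr)=\vr$ is the equation of continuity.

\item For $t_1<t_2$ in $I$ and $\bfphi\in C^1_c(Q;\R^d)$,
\begin{multline}\label{mom}
\Big[\intQ{\vm\cdot\bfphi}\Big]_{t_1}^{t_2}
-\int_{t_1}^{t_2}\!\intQ{\Big(\big(\vr\vu\otimes\vu+p(\vr)\mathbb{I}-\mathbb{S}(\Grad\vu)\big):\Grad\bfphi+\vr\vg\cdot\bfphi\Big)}\dt\\
=\int_{t_1}^{t_2}H[\bfphi]\dW.
\end{multline}
In particular, $p(\vr)$ is integrable on compact subsets of $I\times Q$.

\item For $0\leq\phi\in C^1_c(-T,\infty)$,
\begin{multline}\label{en}
\int_I\intQ{\Big(-\phi'E(\vr,\vm)+\phi\Big(\mathbb{S}(\Grad\vu):\Grad\vu-\vr\vg\cdot\vu-\frac12\sum_{k\geq1}\vr|\vF_k|^2\Big)\Big)}\dt\\
\leq\int_I\phi H[\vu]\dW.
\end{multline}
\end{enumerate}
Adaptedness of $\vu$ means that its restriction to $(-T,t)$ is $\mf_t$-measurable.
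\end{Definition}

By \eqref{en}, the total energy agrees for a.a.\ $t$ with the sum of a continuous process and a non-increasing one. Hence it has the adapted c\`adl\`ag version
\[
\En(t)=\lim_{\ep\to0+}\frac1\ep\int_t^{t+\ep}\intQ{E(\vr,\vm)}\,\D t',
\]
for which \eqref{en} holds in integrated form between any two times. By weak lower semicontinuity, $\intQ{E(\vr,\vm)(t)}\leq\En(t)$ for every $t$.

Taking $\psi=1$ in \eqref{ren}, we see that the total mass is conserved. The choice $b(z)=z\log(z+\ep)$ with $\ep\to0$ gives
\begin{equation}\label{ent}
\int_{t_1}^{t_2}\intQ{\vr\Div\vu}\dt=-\Big[\intQ{\vr\log\vr}\Big]_{t_1}^{t_2}.
\end{equation}

\subsection{Stationary solutions}

The trajectory space is
\[
\mathcal{T}=C_{\rm weak,loc}(\R;L^q(Q))\times\big(L^2_{\rm loc}(\R;W^{1,2}_0(Q;\R^d)),w\big)\times C_{\rm loc,0}(\R;\mathfrak{U}_0).
\]
Here $w$ is the weak topology, the index $0$ indicates paths vanishing at $t=0$, and the value of $q\in[1,\infty)$ is immaterial for bounded densities. The time shifts
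\[
\Sh_\tau[\vr,\vu,W]=[\vr(\cdot+\tau),\vu(\cdot+\tau),W(\cdot+\tau)-W(\tau)]
\]
form a group of continuous maps of $\mathcal{T}$. A solution on $[0,\infty)$ is viewed as an element of $\mathcal{T}$ by freezing it at its initial value for $t\leq0$. Its shift by $\tau\geq0$ is a solution on $[-\tau,\infty)$ relative to $(\mf_{t+\tau})$.

\begin{Definition}
A \emph{stationary solution} is a $\mathcal{T}$-valued random variable $[\vr,\vu,W]$, with a filtration $(\mf_t)_{t\in\R}$, that is a dissipative martingale solution on $[-T,\infty)$ for every $T\geq0$ and whose law $\mathcal{L}_{\mathcal{T}}[\vr,\vu,W]$ is invariant under all $\Sh_\tau$, $\tau\in\R$.
\end{Definition}

\subsection{Main result}

\begin{Theorem}[Time averages generate a stationary solution]\label{t:main}
Let $Q\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain, and assume \eqref{p1} and \eqref{force}. Let $[\vr,\vu,W]$ be a dissipative martingale solution on $[0,\infty)$ such that $\E[\En(0)]<\infty$ and, a.s.,
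\begin{equation}\label{hyp}
\frac1{|Q|}\intQ{\vr(0)}<\ovr-\delta,\qquad\vu(0)=\frac{\vm(0)}{\vr(0)}\in W^{1,2}_0(Q;\R^d),
\end{equation}
where $\delta>0$ is deterministic. Then there are $T_n\to\infty$ and a stationary solution $[\tvr,\tvu,\tilde W]$ such that
\[
\frac1{T_n}\int_0^{T_n}\mathcal{L}_{\mathcal{T}}\big[\Sh_\tau[\vr,\vu,W]\big]\,\D\tau\to\mathcal{L}_{\mathcal{T}}[\tvr,\tvu,\tilde W]\quad\mbox{narrowly}.
\]
\end{Theorem}

This contains \cite[Theorem 2.5]{BFH}, which assumes in addition that $\E[\En(0)^4]<\infty$ and imposes bounds on the derivatives of $\vF_k$. The condition on $\vu(0)$ only serves to place the frozen trajectory in $\mathcal{T}$.

\subsection{Classical tools}

Apart from textbook facts on Sobolev spaces and It\^o integrals, we use three results.

\begin{itemize}
\item {\bf Bogovskii's operator} \cite{GHH}. There is a linear map $\mathcal{B}:C^\infty_c(Q)\to C^\infty_c(Q;\R^d)$, with $\Div\mathcal{B}[f]=f$ whenever $\intQ{f}=0$, that extends boundedly to
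\begin{equation}\label{bog}
\mathcal{B}:L^2(Q)\to W^{1,2}_0(Q;\R^d),\qquad\mathcal{B}:\big(W^{1,4}(Q)\big)^*\to L^{4/3}(Q;\R^d).
\end{equation}
Functions supported in a fixed compact $K\subset Q$ are mapped to fields supported in a fixed compact subset of $Q$. This is visible in the construction. It also follows from Baire's theorem in the space of smooth functions supported in a compact neighborhood of $K$.

\item {\bf Renormalization} \cite{DL}. If $\vr$ is bounded and weakly continuous in time, $\vu\in L^2_{\rm loc}(\R;W^{1,2}_0)$, and \eqref{ren} holds for $b(\vr)=\vr$, then \eqref{ren} holds for all $b\in C^1$. This is the commutator lemma \cite[Lemma II.1]{DL} applied to the extensions of $\vr$, $\vu$ by zero.

\item {\bf Jakubowski--Skorokhod representation} \cite[Theorem 2]{Jak}. Suppose that countably many continuous functions separate the points of a topological space. Then any tight sequence of laws on it has a subsequence realized by a.s.\ convergent random variables on one probability space.
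\end{itemize}

\section{Time averaged estimates}\label{s:est}

From now on, the solution in Theorem~\ref{t:main} is fixed. Constants, written as $c$ or implied by $\lesssim$, are deterministic and depend only on the data of the problem, $\delta$ and $\E[\En(0)]$, unless stated otherwise. We set
\[
\langle f\rangle_T=\frac1T\,\E\int_0^Tf(t)\dt\quad(T\geq1),\qquad D(t)=1+\|\Grad\vu(t)\|_2^2.
\]

\subsection{Energy estimate}

Let $\eta=\lambda+2\mu(1-1/d)\geq\mu$. For $\bfphi\in W^{1,2}_0$, integration by parts gives
\begin{equation}\label{visc}
\intQ{\mathbb{S}(\Grad\vu):\Grad\bfphi}=\intQ{\Big(\eta\Div\vu\Div\bfphi+\mu\Grad\vu:(\Grad\bfphi-\Grad^t\bfphi)\Big)}.
\end{equation}
For $\bfphi=\vu$, this is at least $\mu\|\Grad\vu\|_2^2$. Since $\vr\leq\ovr$ and $\alpha<1$, the two forcing terms on the left of \eqref{en}, integrated over $Q$, are bounded by $\frac\mu2\|\Grad\vu\|_2^2+c$. Thus
\[
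\En(t)+\frac\mu2\int_\tau^tD\,\D t'\leq\En(\tau)+c\ell+\int_\tau^tH[\vu]\dW,\qquad0\leq\tau\leq t\leq\tau+\ell.
\]
The right-hand side is a non-negative local martingale in $t$, hence a supermartingale as soon as $\En(\tau)$ is integrable. Taking expectations for $\tau=0$, and then using the maximal inequality for general $\tau$, we get
\begin{gather}
\E\Big[\En(T)+\int_0^TD\dt\Big]\lesssim1+T\qquad(T\geq0),\label{e1}\\
\prst\Big[\sup_{[\tau,\tau+\ell]}\En>R\Big]\leq\frac{\E[\En(\tau)]+c\ell}{R}.\label{e2}
\end{gather}

\subsection{Random test functions}

We denote the material derivative by $\dot\bfphi=\partial_t\bfphi+(\vu\cdot\Grad)\bfphi$.

\begin{Lemma}\label{l:test}
Let $\bfphi$ be an adapted process vanishing outside a deterministic compact subset of $Q$. Suppose that a.s., for all $T>0$,
\[
\bfphi\in L^\infty(0,T;W^{1,2})\cap W^{1,2}(0,T;L^{4/3}),\qquad\Div\bfphi\in L^\infty((0,T)\times Q).
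\]
Then, for $0\leq t_1<t_2$, a.s.,
\begin{multline}\label{test}
\int_{t_1}^{t_2}\!\intQ{\big(p(\vr)\Div\bfphi-\mathbb{S}(\Grad\vu):\Grad\bfphi\big)}\dt\\
=\Big[\intQ{\vm\cdot\bfphi}\Big]_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\intQ{\vr(\vu\cdot\dot\bfphi+\vg\cdot\bfphi)}\dt-\int_{t_1}^{t_2}H[\bfphi]\dW.
\end{multline}
\end{Lemma}

\begin{proof}
Let $Q'\Subset Q$ be an open neighborhood of the compact set. As $W^{3,2}_0(Q')\subset C^1_c(Q)$, equation \eqref{mom} says that $\vm$ is an It\^o process in the Hilbert space $W^{-3,2}(Q')$. A spatial mollification $\bfphi_\ep$ of $\bfphi$ is adapted and absolutely continuous in $W^{3,2}_0(Q')$. It\^o's product rule therefore gives \eqref{test} for $\bfphi_\ep$.

Let $\ep\to0$. The pressure term converges because $\Div\bfphi_\ep\to\Div\bfphi$ boundedly and a.e. Moreover, $\bfphi_\ep(t)\to\bfphi(t)$ in $W^{1,2}$ for every $t$, boundedly in $t$, and $\partial_t\bfphi_\ep\to\partial_t\bfphi$ in $L^2(0,T;L^{4/3})$. Since $\vu\in L^2(0,T;L^4)$, the other Lebesgue integrals converge a.s. The stochastic integral converges in probability by \eqref{cheb} and \eqref{H}.
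\end{proof}

\subsection{Pressure estimate}

For $0<\kappa\leq1$, choose $\chi=\chi_\kappa\in C^\infty_c(Q)$ such that $0\leq\chi\leq1$, $|\Grad\chi|\lesssim1/\kappa$, and $\chi=1$ at all points of $Q$ at distance at least $\kappa$ from $\partial Q$. Since $Q$ is Lipschitz,
\begin{equation}\label{chi}
\|1-\chi\|_1\lesssim\kappa,\qquad\|\vu\cdot\Grad\chi\|_2\lesssim\|\Grad\vu\|_2,
\end{equation}
the latter by Hardy's inequality. For small $\kappa$ and $b\in C^1[0,\ovr]$, put
\[
b_\chi=\frac{\intQ{\chi b(\vr)}}{\intQ{\chi}},\qquad
\bfphi=\mathcal{B}\big[\chi(b(\vr)-b_\chi)\big],\qquad
\Lambda=\|b(\vr)\|_2+\|b'(\vr)\|_2.
\]
We use \eqref{ren} with the test function $\chi\psi$. By \eqref{chi} and the embeddings $W^{1,2}\subset L^4$, $W^{1,4}\subset L^\infty$,
\[
\Big|\frac{\D}{\D t}\intQ{\chi b(\vr)\psi}\Big|\lesssim\Lambda\|\Grad\vu\|_2\|\psi\|_{W^{1,4}}.
\]
The case $\psi=1$ bounds $\partial_tb_\chi$. Hence \eqref{bog} yields
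\[
|b_\chi|+\|\bfphi\|_{W^{1,2}}\lesssim\Lambda,\qquad\|\partial_t\bfphi\|_{4/3}+\|\dot\bfphi\|_{4/3}\lesssim\Lambda\|\Grad\vu\|_2.
\]
So Lemma~\ref{l:test} applies. With constants independent of $\kappa$ and $b$, we have $|H[\bfphi]|^2\lesssim\Lambda^2D$ and
\begin{multline}\label{pr}
\int_{t_1}^{t_2}\!\intQ{\chi p(\vr)\big(b(\vr)-b_\chi\big)}\dt\\
\leq c\sum_{i=1,2}\Lambda(t_i)\sqrt{\En(t_i)}+c\int_{t_1}^{t_2}\Lambda D\dt-\int_{t_1}^{t_2}H[\bfphi]\dW.
\end{multline}

Take $b(\vr)=\vr$, so that $\Lambda\lesssim1$. By \eqref{hyp} and conservation of mass, $b_\chi\leq\ovr-\delta/2$ for small $\kappa$. As $p$ is bounded on $[0,\ovr-\delta/4]$, it follows that
\[
p(\vr)(\vr-b_\chi)\geq\frac\delta4\,p(\vr)-c.
\]
By \eqref{e1}, the stochastic integral in \eqref{pr} has mean zero. Taking expectations on $[0,T]$ and letting $\kappa\to0$, we find $\langle\|p(\vr)\|_1\rangle_T\lesssim1$. Since $\En\lesssim D+\|p(\vr)\|_1$ for a.a.\ $t$ by \eqref{P}, we conclude that
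\begin{equation}\label{avg}
\big\langle D+\|p(\vr)\|_1+\En\big\rangle_T\lesssim1\quad\mbox{for all }T\geq1.
\end{equation}

\subsection{Bounds in probability}

It is convenient to add the momentum to the trajectory. Let $X=[\vr,\vu,W,\vm]$, with values in
\[
\mathcal{X}=\big\{[\vr,\vu,W,\vm]\in\mathcal{T}\times C_{\rm weak,loc}(\R;L^2(Q;\R^d)):\ 0\leq\vr\leq\ovr\big\},
\]
where $\vm$ is frozen and shifted in the same way as $\vr$. Set
\[
\omega=\frac{\beta-3}2,\qquad r=1+\frac\omega\beta\in\Big(1,\frac32\Big),\qquad\theta=1-\frac1r\in\Big(0,\frac13\Big).
\]
For $L\in\N$, define the Borel function $\Phi_L:\mathcal{X}\to[0,\infty]$ by
\begin{multline*}
\Phi_L=\operatorname*{ess\,sup}_{(-L,L)}\intQ{E(\vr,\vm)}+\int_{-L}^L\intQ{\big(|\Grad\vu|^2+p(\vr)^r\big)}\dt\\
+\|(\vr,\vm)\|_{C^\theta([-L,L];W^{-3,2})}.
\end{multline*}

\begin{Proposition}\label{p:prob}
For every $\tau\geq L$, we have $\Phi_L(\Sh_\tau X)<\infty$ a.s. Moreover, there is a constant $c_L$ such that
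\[
\frac1T\int_L^T\prst\big[\Phi_L(\Sh_\tau X)>c_LR^2\big]\,\D\tau\leq\frac{c_L}R\quad\mbox{for all }T\geq L,\ R\geq1.
\]
\end{Proposition}

\begin{proof}
In this proof, constants may depend on $L$. Let $J=[\tau-L,\tau+L]$ and
\[
\Omega_R=\Big\{\sup_J\En\leq R,\ \int_J\big(D+\|p(\vr)\|_1\big)\dt\leq R\Big\}.
\]
By \eqref{e2} and Markov's inequality,
\[
1-\prst[\Omega_R]\lesssim\frac1R\,\E\Big[1+\En(\tau-L)+\int_J\big(D+\|p(\vr)\|_1\big)\dt\Big].
\]
By \eqref{e1} and \eqref{avg}, the expectation is finite and its integral over $\tau\in(L,T)$ is at most $cT$. It thus suffices to show that $\Phi_L(\Sh_\tau X)\lesssim R^2$ on $\Omega_R$, outside an event of probability at most $c/R$.

\emph{Pressure.} Use \eqref{pr} on $J$ with $b(\vr)=(\ovr+\kappa-\vr)^{-\omega}$. Since $2(\omega+1)=\beta-1$, \eqref{P} gives $\Lambda^2\lesssim\En$ uniformly in $\kappa$. On $\Omega_R$, therefore,
\[
\int_J\intQ{\chi p(\vr)b(\vr)}\dt\leq cR^{3/2}-\int_JH[\bfphi]\dW,\qquad\int_J|H[\bfphi]|^2\dt\lesssim R^2.
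\]
By \eqref{cheb}, the pressure integral is at most $cR^2$ on $\Omega_R$, outside an event of probability at most $cR^{-2}$. Let $\kappa\to0$ and apply Fatou's lemma to the integral and to the probability. As $p(\vr)^r\lesssim p(\vr)(\ovr-\vr)^{-\omega}$, the same statement follows for $\int_J\intQ{p(\vr)^r}\dt$.

\emph{Time regularity.} We have $\|\partial_t\vr\|_{W^{-1,2}}\lesssim\|\vm\|_2\lesssim\sqrt{\En}$. In $W^{-3,2}$, the drift of $\vm$ in \eqref{mom} is bounded by $c(\En+\sqrt D+\|p(\vr)\|_r)$. Where the previous bounds hold, its norm in $L^r(J)$ is at most $cR^2$, and so is the $C^\theta$ norm of its primitive.

On $\Omega_R$, the martingale part of $\vm$ agrees in $J$ with $\sum_k\int_{\tau-L}^{\,\cdot}\mathbf{1}_{\{\En\leq R\}}\vr\vF_k\dW_k$, and $\sum_k\|\vr\vF_k\|_2^2\lesssim\En$. By the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion, the $C^\theta(J;L^2)$ norm of this integral has expectation at most $c\sqrt R$. It therefore exceeds $R^2$ with probability at most $c/R$.
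\end{proof}

\section{Compactness}\label{s:comp}

\subsection{Oscillations of the density}

We extend densities and velocities by zero outside $Q$. Let $G_s(z)=(4\pi s)^{-d/2}e^{-|z|^2/(4s)}$.

\begin{Proposition}\label{p:osc}
For $0<s\leq1$ and $T\geq1$,
\[
\avg{\intQ{|\vr-G_s*\vr|^{\gamma+1}}}_T\lesssim s^{1/6}+\frac1T+\Big|\avg{\intQ{(G_s*\vr)\Div\vu}}_T\Big|.
\]
\end{Proposition}

\begin{proof}
\emph{Step 1: The test function.} By scaling,
\begin{equation}\label{scal}
\int_{\R^d}\big(|\Grad G_\sigma(z)|+|z|\,|\Grad^2G_\sigma(z)|\big)\,\D z=c\,\sigma^{-1/2}.
\end{equation}
Since $\Delta G_\sigma=\partial_\sigma G_\sigma$, the gradient field
\[
\vv=-\int_0^s\Grad G_\sigma*\vr\,\D\sigma\qquad\mbox{satisfies}\qquad|\vv|\lesssim\sqrt s,\quad\Div\vv=\vr-G_s*\vr.
\]
By Plancherel's theorem, $\|\Grad\vv\|_{L^2(\R^d)}=\|\Div\vv\|_{L^2(\R^d)}\lesssim1$. For the same reason, the integral defining $\vv$ converges at $\sigma=0$ in $W^{1,2}(\R^d)$, boundedly in time.

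The equation of continuity, tested with $\Grad G_\sigma(x-\cdot)$, gives
\[
(\partial_t+\vu\cdot\Grad)(\Grad G_\sigma*\vr)(x)=\int_{\R^d}\Grad^2G_\sigma(z)\big(\vu(x)-\vu(x-z)\big)\vr(x-z)\,\D z.
\]
Here $\vr\leq\ovr$ and $\|\vu-\vu(\cdot-z)\|_{L^2(\R^d)}\leq|z|\|\Grad\vu\|_2$. By \eqref{scal}, the $L^2$ norm of the right-hand side is at most $c\sigma^{-1/2}\|\Grad\vu\|_2$. Integrating in $\sigma$, we obtain
\[
\|\dot\vv\|_2\lesssim\sqrt s\,\|\Grad\vu\|_2.
\]
In particular, $\partial_t\vv=\dot\vv-(\vu\cdot\Grad)\vv\in L^2(0,T;L^{4/3}(Q))$ a.s.

\emph{Step 2: The momentum equation.} Let $\chi=\chi_\kappa$ with $\kappa=s^{1/3}$, and let $\bfphi=\chi\vv$. We have $|\vv||\Grad\chi|\lesssim s^{1/6}$, and $\Grad\vv$ is symmetric. Hence
\begin{gather*}
|\bfphi|+|\Grad\bfphi-\Grad^t\bfphi|+|\Div\bfphi-\chi(\vr-G_s*\vr)|\lesssim s^{1/6},\\
\|\dot\bfphi\|_2\lesssim s^{1/6}\|\Grad\vu\|_2.
\end{gather*}
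Apply Lemma~\ref{l:test} on $[0,T]$, take expectations and divide by $T$. By \eqref{e1}, the stochastic integral has mean zero and the other terms on the right of \eqref{test} contribute $O(s^{1/6})$. Using \eqref{visc} and \eqref{avg} on the left, we get
\begin{equation}\label{flux}
\Big|\avg{\intQ{\chi\big(p(\vr)-\eta\Div\vu\big)(\vr-G_s*\vr)}}_T\Big|\lesssim s^{1/6}.
\end{equation}

\emph{Step 3: Monotonicity of the pressure.} Let $\Pi(y)=\int_0^yp(\xi)\,\D\xi$. This function is convex, and $0\leq\Pi\leq\ovr p$. By \eqref{p1}, $|p(\xi)-p(y)|\geq\frac a\gamma|\xi-y|^\gamma$. With $c_0=\frac a{\gamma(\gamma+1)}$, it follows that
\[
\Pi(z)-\Pi(y)-p(y)(z-y)=\int_y^z\big(p(\xi)-p(y)\big)\,\D\xi\geq c_0|z-y|^{\gamma+1}.
\]
Take $y=\vr$ and $z=G_s*\vr$. As $\Pi(G_s*\vr)\leq G_s*\Pi(\vr)$ by Jensen's inequality,
\begin{multline*}
\intQ{\chi p(\vr)(\vr-G_s*\vr)}\\
\geq c_0\intQ{\chi|\vr-G_s*\vr|^{\gamma+1}}+\intQ{(\chi-G_s*\chi)\Pi(\vr)}.
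\end{multline*}
Since $|\chi-G_s*\chi|\lesssim\sqrt s/\kappa=s^{1/6}$, the average of the last integral is $O(s^{1/6})$ by \eqref{avg}. We insert this in \eqref{flux}. In the two remaining integrals we replace $\chi$ by $1$, at the cost $c\|1-\chi\|_2\lesssim s^{1/6}$. Thus
\[
c_0\avg{\intQ{|\vr-G_s*\vr|^{\gamma+1}}}_T\leq cs^{1/6}+\eta\avg{\intQ{(\vr-G_s*\vr)\Div\vu}}_T.
\]
Finally, $|\langle\intQ{\vr\Div\vu}\rangle_T|\lesssim1/T$ by \eqref{ent}.
\end{proof}

\subsection{The limit process}\label{s:lim}

Consider the measures
\[
\nu_T=\frac1T\int_0^T\mathcal{L}_{\mathcal{X}}[\Sh_\tau X]\,\D\tau,\qquad T\geq1.
\]
For each $L$, the norms of $\vu$ in $L^2(-L,L;W^{1,2}_0)$, of $\vm$ in $L^\infty(-L,L;L^2)$, and of $(\vr,\vm)$ in $C^\theta([-L,L];W^{-3,2})$ are bounded in $\nu_T$-probability, uniformly in $T$. Indeed, Proposition~\ref{p:prob} covers the shifts $\tau\geq L$. For $\tau<L$, these norms are dominated by those of $X$ on $[-L,2L]$, which are finite a.s.

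A set on which these norms are bounded for every $L$ is relatively compact in the components $(\vr,\vu,\vm)$, by weak compactness and the Arzel\`a--Ascoli theorem. The noise in $\Sh_\tau X$ is distributed as a two-sided Wiener process frozen before time $-\tau$. Its law depends continuously on $\tau\in[0,\infty]$, so these laws are tight as well. Hence $(\nu_T)_{T\geq1}$ is tight.

We apply the Jakubowski--Skorokhod theorem, adding $(\Phi_L)_{L\in\N}$ as a component with values in the compact space $[0,\infty]^{\N}$. We obtain $T_n\to\infty$ and random variables $X_n$ with laws $\nu_{T_n}$, on a probability space $(\tilde\Omega,\tilde\mf,\tilde\prst)$, such that a.s.
\begin{equation}\label{conv}
\begin{gathered}
X_n=[\vr_n,\vu_n,W_n,\vm_n]\to\tilde X=[\tvr,\tvu,\tilde W,\tvm]\quad\mbox{in }\mathcal{X},\\
\lim_{n\to\infty}\Phi_L(X_n)<\infty\quad\mbox{for all }L.
\end{gathered}
\end{equation}
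The last limits are finite because $\nu_T[\Phi_L>c_LR^2]\leq L/T+c_L/R$.

In particular, $\nu_{T_n}$ converges narrowly to the law of $\tilde X$. This law is shift invariant, since for every bounded continuous $\Psi$
\[
\Big|\int\Psi\circ\Sh_t\,\D\nu_T-\int\Psi\,\D\nu_T\Big|\leq\frac{2|t|}T\sup|\Psi|.
\]

As $L^2$ is compactly embedded in $W^{-1,2}$, \eqref{conv} implies
\begin{equation}\label{neg}
(\vr_n,\vm_n)\to(\tvr,\tvm)\quad\mbox{in }C([-L,L];W^{-1,2})\mbox{ for all }L,\mbox{ a.s.}
\end{equation}
Together with the weak convergence of $\vu_n$, this turns $\vm_n=\vr_n\vu_n$ into $\tvm=\tvr\tvu$. The equation of continuity is linear in $(\vr,\vm)$, and on $[-L,L]$ it holds for $X_n$ with probability at least $1-L/T_n$. It therefore holds for $\tilde X$ a.s. By renormalization, $\tilde X$ satisfies \eqref{ren}, and hence \eqref{ent}, on all of $\R$.

\subsection{Strong convergence of the density}

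We now dispose of the last term in Proposition~\ref{p:osc}. For fixed $s$, let
\[
Y_n=\int_0^1\intQ{(G_s*\vr_n)\Div\vu_n}\dt.
\]
By the definition of $\nu_{T_n}$ and by \eqref{e1}, we have $\tilde\E\int_0^1\|\Grad\vu_n\|_2^2\dt\lesssim1$ and
\[
\Big|\tilde\E[Y_n]-\avg{\intQ{(G_s*\vr)\Div\vu}}_{T_n}\Big|
\lesssim\frac1{T_n}\,\E\int_{[0,1]\cup[T_n,T_n+1]}\sqrt D\dt\lesssim T_n^{-1/2}.
\]
In particular, $(Y_n)$ is bounded in $L^2(\tilde\Omega)$, and $\tilde\E\int_0^1\|\Grad\tvu\|_2^2\dt<\infty$ by Fatou's lemma. By \eqref{conv}, a.s., $G_s*\vr_n\to G_s*\tvr$ pointwise and boundedly, while $\Div\vu_n\to\Div\tvu$ weakly. So $Y_n$ converges a.s., hence in mean. Letting $n\to\infty$ and then $s\to0$, we obtain
\begin{align*}
\lim_{s\to0}\lim_{n\to\infty}\avg{\intQ{(G_s*\vr)\Div\vu}}_{T_n}
&=\tilde\E\int_0^1\intQ{\tvr\Div\tvu}\dt\\
&=-\tilde\E\Big[\intQ{\tvr\log\tvr}\Big]_{t=0}^{t=1}=0,
\end{align*}
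because $\tvr(0)$ and $\tvr(1)$ have the same law.

Fix $t\in\R$. As the density is bounded, $\tilde\E\|(\vr_n-G_s*\vr_n)(t)\|_{\gamma+1}^{\gamma+1}$ differs by at most $c|t|/T_n$ from the left-hand side in Proposition~\ref{p:osc} with $T=T_n$. Consequently,
\[
\lim_{s\to0}\limsup_{n\to\infty}\tilde\E\|(\vr_n-G_s*\vr_n)(t)\|_{\gamma+1}^{\gamma+1}=0.
\]
Now write
\[
\vr_n-\tvr=(\vr_n-G_s*\vr_n)+G_s*(\vr_n-\tvr)+(G_s*\tvr-\tvr).
\]
At time $t$, the second term tends to zero in $L^{\gamma+1}(\tilde\Omega\times Q)$ as $n\to\infty$, and the third does so as $s\to0$. Hence $\vr_n(t)\to\tvr(t)$ in this space for every $t$. Integrating in time and passing to a subsequence, we conclude that
\begin{equation}\label{strong}
\vr_n\to\tvr\quad\mbox{a.e. in }\R\times Q,\mbox{ a.s.}
\end{equation}

\subsection{Nonlinear terms}\label{s:nonl}

Fix $L$ and a point of $\tilde\Omega$ at which \eqref{conv}--\eqref{strong} hold. Let $Q_L=(-L,L)\times Q$. For large $n$, the functions $p(\vr_n)$ and $P(\vr_n)$ are bounded in $L^r(Q_L)$. By Vitali's theorem,
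\begin{equation}\label{c1}
p(\vr_n)\to p(\tvr),\qquad P(\vr_n)\to P(\tvr)\qquad\mbox{in }L^1(Q_L).
\end{equation}
Next, $\vm_n-\vr_n\tvu\to0$ in $L^2(-L,L;W^{-1,2})$ by \eqref{neg} and \eqref{strong}. Therefore
\[
\int_{Q_L}\vr_n|\vu_n-\tvu|^2\dx\dt=\int_{Q_L}(\vm_n-\vr_n\tvu)\cdot(\vu_n-\tvu)\dx\dt\to0.
\]
Thus $\vu_n\to\tvu$ in measure on $\{\tvr>0\}$, and $\vr_n(1+|\vu_n|^2)\to\tvr(1+|\tvu|^2)$ in $L^1(Q_L)$. The last sequence is an equi-integrable majorant that tends to zero on $\{\tvr=0\}$. It follows that
\begin{equation}\label{c2}
\vr_nB(x,\vr_n,\vu_n)\to\tvr B(x,\tvr,\tvu)\quad\mbox{in }L^1(Q_L)
\end{equation}
for every continuous $B$ with $|B|\lesssim1+|\vu|^2$. In particular, the total energies converge in $L^1(-L,L)$. By lower semicontinuity, $\Phi_L(\tilde X)<\infty$.

For $\bfphi\in C^1_c(Q;\R^d)$, the $k$th components of $H[\bfphi]$ and $H[\vu]$, evaluated at $X_n$, converge in $L^1(-L,L)$ by \eqref{c2}. They are bounded by $c(\bfphi)f_k\Phi_L(X_n)$ for a.a.\ $t$. Hence
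\begin{equation}\label{c3}
H[\bfphi](X_n)\to H[\bfphi](\tilde X),\qquad H[\vu](X_n)\to H[\vu](\tilde X)\qquad\mbox{in }L^2(-L,L;\ell^2).
\end{equation}

\section{Identification of the stationary solution}\label{s:stat}

We already know that $\tilde X$ has a shift invariant law and satisfies (a) and (b) of Definition~\ref{d:sol} on $\R$. It remains to provide a filtration and to verify (c) and (d).

\subsection{The filtration}

Let $(\tilde\mf_t)_{t\in\R}$ be the usual augmentation of the filtration generated by the restrictions of $\tvr$, $\tvu$, $\tvm$, $\tilde W-\tilde W(t)$ to the intervals $[-L,t]$, $L\in\N$. Fix $-L<t_1<t_2$. Let $\Psi$ be a bounded continuous function of the restriction of $(\vr,\vu,\vm,W-W(t_1))$ to $[-L,t_1]$, and let $\zeta$ be bounded and continuous on $\mathfrak{U}_0$. Denote by $\mathcal{N}$ the law of a Wiener increment over the time $t_2-t_1$. The identity
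\[
\E\Big[\Psi\cdot\Big(\zeta\big(W(t_2)-W(t_1)\big)-\int\zeta\,\D\mathcal{N}\Big)\Big]=0
\]
holds under the law of $\Sh_\tau X$ for every $\tau\geq L$. It therefore holds under $\nu_T$ up to an error $O(L/T)$, and exactly under the law of $\tilde X$. So the increments of $\tilde W$ have the correct law and are independent of the past. By continuity of the paths, this survives the augmentation, and $\tilde W$ is a cylindrical $(\tilde\mf_t)$-Wiener process.

\subsection{Momentum equation and energy inequality}

Fix $L\in\N$, times $-L<t_1<t_2<L$, and test functions $\bfphi\in C^1_c(Q;\R^d)$, $0\leq\phi\in C^1_c(-L,L)$. Since $\bfphi$ may be replaced by $-\bfphi$, it is enough to prove \eqref{mom} as an inequality. Then both \eqref{mom} and \eqref{en} take the form
\begin{equation}\label{form}
Z\leq\int h\dW,
\end{equation}
where $Z$ is the respective left-hand side, and $h=\mathbf{1}_{(t_1,t_2)}H[\bfphi]$ or $h=\phi H[\vu]$. We regard $Z$ and $h$ as Borel functions of the trajectory, set to zero unless $\vm=\vr\vu$ and $\Phi_L<\infty$. By \eqref{conv}, \eqref{c1}--\eqref{c3} and weak lower semicontinuity of the dissipation, a.s.,
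\begin{equation}\label{lsc}
Z(\tilde X)\leq\liminf_{n\to\infty}Z(X_n),\qquad h(X_n)\to h(\tilde X)\quad\mbox{in }L^2(\R;\ell^2).
\end{equation}

For $j\in\N$, let $\pi_j$ be the projection of $\ell^2$ onto the first $j$ coordinates, and let
\[
A_jh=\sum_{i\in\mathbb{Z}}\mathbf{1}_{(i/j,(i+1)/j]}\ j\int_{(i-1)/j}^{i/j}\pi_jh\dt.
\]
The operators $A_j$ are contractions on $L^2(\R;\ell^2)$ and converge strongly to the identity. They map adapted integrands to predictable step processes. In particular, $h(\tilde X)$ has a predictable representative. The integral $I_j=\int A_jh\dW$ is a finite sum, and is a continuous function of $(h,W)$.

For $\ep>0$, consider the set of trajectories
\[
U_j=\big\{Z-I_j>\ep,\ \|h-A_jh\|^2_{L^2(\R;\ell^2)}<\ep^3\big\}.
\]
If $\tau\geq L$, then $\Sh_\tau X$ satisfies \eqref{form}, that is, $Z-I_j\leq\int(h-A_jh)\dW$. Hence $\prst[\Sh_\tau X\in U_j]\leq\ep$ by \eqref{cheb}, and so $\nu_T(U_j)\leq\ep+L/T$. By \eqref{lsc}, $\tilde X\in U_j$ implies $X_n\in U_j$ for all large $n$, a.s. Fatou's lemma gives
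\[
\tilde\prst[\tilde X\in U_j]\leq\ep.
\]
As $j\to\infty$, we have $A_jh(\tilde X)\to h(\tilde X)$ in $L^2(\R;\ell^2)$ a.s. By \eqref{cheb}, $I_j(\tilde X)\to\int h(\tilde X)\,\D\tilde W$ in probability. Therefore
\[
\tilde\prst\Big[Z(\tilde X)-\int h(\tilde X)\,\D\tilde W>2\ep\Big]\leq\ep.
\]
Since $\ep$ is arbitrary, $\tilde X$ satisfies \eqref{form} a.s. By continuity and separability, the exceptional set can be chosen independently of the times and the test functions.

Thus $[\tvr,\tvu,\tilde W]$ is a dissipative martingale solution on $[-T,\infty)$ for every $T\geq0$. By Section~\ref{s:lim}, after projecting from $\mathcal{X}$ onto $\mathcal{T}$, its law is shift invariant and is the narrow limit of the time averages along $(T_n)$. Theorem~\ref{t:main} follows. \qed

\end{document}
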